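# Robot Localization in Simple Polygons in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A robot with a range finder perceives its surroundings as a visibility polygon. Consider a map $P$, which is a simple polygon with $n$ vertices, and a view $V$ with $m$ vertices. In the robot localization problem, the task is to find all points of $P$ whose visibility polygon is a translate of $V$. Guibas, Motwani, and Raghavan [SODA 1992, SIAM J. Comput. 1997] solved it in $O(mn)$ time and gave an index of size $O(n^5)$ for repeated queries.

We present a deterministic algorithm that runs in $O(m+n\log^2 n)$ time, which is optimal up to logarithmic factors. If the robot has no compass, so that rotations must also be considered, our algorithm runs in $O(m+n^{3/2}\log^2 n)$ time. We also give an index of size $O(n^3\log^3 n)$ that reports all $A$ locations in $O(m\log^3 n+A)$ time. None of the results assumes general position.

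Our main tool is a duel between two candidate locations that look along the same line. Once all duels are settled, visibility across a diagonal behaves like the crossing of horizontal and vertical segments. We then verify the surviving candidates together, using the self-overlaps of $V$.

## 1 Introduction

Finding one's place on a map is a pattern matching task. A robot that is switched on at an unknown point of a known building measures the distance to the nearest wall in every direction. It must then determine which points of the floor plan would produce this reading. Buildings are repetitive, so there may be many answers. Listing them is called *hypothesis generation*, and it precedes any motion that tells the answers apart [12, 17].

Guibas, Motwani, and Raghavan [14] formalized the task for a map that is a simple polygon $P$ with $n$ vertices. The reading is a polygon $V$ with $m$ vertices, star-shaped around the position of the robot. If the robot has a compass, $V$ may only be translated. Otherwise, it may also be rotated.

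The problem differs from string matching because the visible part of the boundary is not contiguous. Which parts are skipped depends on the viewpoint. Moreover, an edge can be partly visible while both of its endpoints are hidden.

**Known algorithms.** Guibas et al. [14] answer a single query without preprocessing in $O(mn)$ time. They also construct an index with $O(n^5)$ space and preprocessing time that reports all $A$ answers in $O(m+\log n+A)$ time, and they show how to save space at the expense of query time. The first bound is quadratic when the view is complex. To our knowledge, it has remained open whether it can be improved.

**Our contributions.** Let $G$ be the group of translations if the robot has a compass, and the group of orientation-preserving rigid motions otherwise. Let $o$ denote the origin.

> **Localization**
>
> **Input:** A simple polygon $P$ with $n$ vertices, and a simple polygon $V$ with $m$ vertices that is star-shaped around its interior point $o$.
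>
> **Output:** All *placements*, that is, all $g\in G$ such that $g(o)$ is an interior point of $P$ with visibility polygon $g(V)$.

Our main result determines the complexity of the original problem up to logarithmic factors.

**Theorem 1.** *With a compass, Localization can be solved in $O(m+n\log^2 n)$ time.*

Without a compass, we know of no earlier subquadratic bound.

**Theorem 2.** *Without a compass, Localization can be solved in $O(m+n^{3/2}\log^2 n)$ time.*

Finally, we shrink the index by a nearly quadratic factor, at the price of a polylogarithmic factor in the query time.

**Theorem 3.** *The polygon $P$ can be preprocessed in $O(n^3\log^3 n)$ time and space so that, given $V$, all $A$ placements with a compass can be reported in $O(m\log^3 n+A)$ time.*

All three algorithms are deterministic.

**Technical overview.** It is easy to list $O(n)$ candidates. We cannot afford to compute their visibility polygons: a row of identical alcoves facing a periodic wall yields $\Theta(n)$ placements, each of which sees $\Theta(m)$ vertices.

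We cut the view of each candidate into $O(\log n)$ *beams* and assign each beam to a node of a balanced decomposition of $P$. In the dual plane of the diagonal that splits the node, beams become red segments of positive slope. The vertices behind the diagonal become blue segments of negative slope. A beam sees exactly the vertices whose segments it crosses.

If two red segments meet, then two candidates see the same point in the same direction from different distances. With a compass, one of them must be wrong. This is a geometric form of Vishkin's *duel* [22], and, as in two-dimensional matching [3], we follow the duels with a joint verification.

The surviving red segments are disjoint. We show that they can be ordered so that every crossing sequence is a fragment of one dynamic string, in which each blue segment is inserted and deleted only once. To compare these fragments with $V$, we remember earlier successful comparisons and reuse them through longest common extension queries on $V$, in the manner of Landau and Vishkin [16].

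**Other related work.** Balanced decompositions are due to Chazelle [8], and the dual description of visibility through a diagonal is due to Chazelle and Guibas [9]. Agarwal et al. [2] used red and blue segments to compress the visibility graph of the *vertices* of a polygon; see also [1, 7]. Assembling a view from clipped pieces, one per diagonal, is the basis of the visibility query structures of Aronov et al. [4] and Bhore et al. [5]. Our index starts from the cubic visibility decomposition of [6, 14]. Ugav et al. [21] study localization from very few distance measurements.

## 2 Preliminaries

We work in the real RAM model. Square roots are needed only for rotations. Polygons are simple and closed, and their edges are oriented clockwise. We remove all vertices of angle $\pi$ from $P$ and $V$.

A point of a polygon *sees* another point if the open segment between them lies in the interior of the polygon. The *visibility polygon* of a point is the closure of the set that it sees. For an interior point $q$ of $P$ and a direction $\theta$, let $\mathsf{hit}_P(q,\theta)$ be the first boundary point on the ray from $q$ in direction $\theta$.

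Let $g\in G$ be such that $g(o)$ is interior to $P$. We call $g$ *correct at $\theta$* if
$$\mathsf{hit}_P(g(o),\theta)=g\bigl(\mathsf{hit}_V(o,g^{-1}\theta)\bigr),$$
where $G$ acts on directions by linear parts. Thus $g$ is a placement if and only if it is correct at every direction.

**Fact 4** ([9, 13]; see also [4]). *In $O(n\log n)$ time, an $n$-gon can be triangulated and preprocessed so that each of the following takes $O(\log n)$ time:*

- *locating a point in the triangulation;*
- *finding the first boundary point on a ray;*
- *given a point $p$ and a diagonal or edge $d$ whose line avoids $p$, computing the part of the relative interior of $d$ that $p$ sees. This part is an open interval, possibly empty.*

We write $\mathsf{cone}(p,d)$ for the open cone with apex $p$ spanned by this interval. It is empty if $p$ lies on the line of $d$.

### 2.1 Views as Sequences

**Lemma 5.** *Consider a ray that starts in the interior of a polygon, or enters the polygon through the relative interior of an edge. If it next meets the boundary in the relative interior of an edge $e$, then so do all sufficiently close rays of the same kind.*

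*Proof.* The ray is not parallel to $e$, since it would otherwise meet an endpoint of $e$ first. The segment that it traverses has positive distance from all edges other than $e$ and the entry edge. ∎

**Lemma 6.** *The point $\mathsf{hit}_P(q,\theta)$ is not a vertex if and only if the points $\mathsf{hit}_P(q,\theta')$ are collinear for $\theta'$ in some neighbourhood of $\theta$.*

*Proof.* Necessity follows from Lemma 5. Conversely, collinear hit points form a segment of the boundary with $\mathsf{hit}_P(q,\theta)$ in its relative interior, and no vertex has angle $\pi$. ∎

By Lemma 5, all directions strictly between two consecutive vertices seen by $q$ hit the same edge. In particular, $q$ sees at least three vertices.

**Definition 7.** A *mark* is a pair consisting of a point and an oriented line. For each vertex $v$ seen by $q$, the *mark of $q$ at $v$* consists of $v$ and the line of the edge hit immediately clockwise of $v$. We list the marks of $q$ in clockwise order.

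The *marks of $V$* are the marks of $o$ in the polygon $V$. We call their points *corners*.

**Lemma 8.** *Let $q=g(o)$ be interior to $P$, and let $I$ be an open interval of directions. Let $\theta_0\in I$ precede all corners of $g(V)$ whose directions from $q$ lie in $I$. Then $g$ is correct throughout $I$ if and only if both of the following hold:*

1. *the marks of $q$ in $I$ are the images under $g$ of the marks of $V$ in $g^{-1}I$;*
2. *$g$ maps the line of the edge of $V$ hit in direction $g^{-1}\theta_0$ to the line of the edge of $P$ hit from $q$ in direction $\theta_0$.*

*Proof.* The marks and the initial line determine all hit points in $I$. Conversely, by Lemma 6, the hit points in $I$ determine the vertices seen and hence the lines between them. The orientation of each line is determined because $q$ lies to its right. ∎

## 3 Crossing Sequences

This section concerns segments in a plane with coordinates $(s,t)$. Compass directions are meant weakly. For example, $(s,t)$ is *south-east* of $(s',t')$ if $s\ge s'$ and $t\le t'$. We begin with a variant of the translation orders of Guibas and Yao [15].

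**Lemma 9.** *Consider $N$ pairwise disjoint items, each a point or a closed segment of positive slope. For distinct items, write $X\to Y$ if some point of $X$ is south-east of some point of $Y$. In $O(N\log N)$ time, we can compute a linear order in which $X$ precedes $Y$ whenever $X\to Y$.*

*Proof.* Suppose first that $X\to Y$ and that the $s$-ranges of $X$ and $Y$ overlap. These two ranges and the $s$-interval between the two witnessing points intersect pairwise, so they have a common abscissa. There, $X$ is not higher than $Y$. As the items are disjoint, $X$ lies below $Y$ throughout their common range.

We sweep from left to right, keeping the items that meet the sweep line in a search tree, and we build the order as a linked list. When we reach the left endpoint $(s,t)$ of an item $Z$, let $Y$ be the highest processed item that meets the sweep line below $(s,t)$. We insert $Z$ immediately after $Y$, or at the front if there is no such item.

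Assume that the list was valid before this insertion, and let $X$ be an earlier item.

- Suppose that $X\to Z$. Then the range of $X$ contains $s$, so $X$ lies below $Z$ at $s$. Hence $Y$ exists, and either $X=Y$ or $X\to Y$. Thus $X$ precedes $Z$.
- Suppose that $Z\to X$. If $Y$ does not exist, then $Z$ is first. Otherwise, either $X$ lies above $Z$ at $s$, or $X$ ends to the left of $s$ and reaches height at least $t$. In both cases, $X\ne Y$ and $Y\to X$. Thus $Z$, which immediately follows $Y$, precedes $X$. ∎

**Definition 10.** A *red–blue system* $(R,B)$ consists of a family $R$ of closed *red* segments of positive slope and a family $B$ of pairwise disjoint closed *blue* segments of negative slope. No endpoint of a segment may lie on the line of a segment of the other colour. We set $N=|R|+|B|$, and we write $x^-$ and $x^+$ for the lower and upper endpoints of a segment $x$.

Apply the mirror image of Lemma 9 to the blue segments and the red endpoints, identifying equal points. We obtain a linear order $<$ such that $X<Y$ whenever $X\neq Y$ and a point of $X$ is south-west of a point of $Y$. In particular, a red segment traversed from left to right meets blue segments in increasing order.

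**Definition 11.** A *schedule* is an ordering $r_1,r_2,\dots$ of $R$, together with sets $A_1,A_2,\dots\subseteq B$ of *active* segments, such that
$$\{b\in B: b\cap r_i\neq\emptyset\}=\{b\in A_i: r_i^-<b<r_i^+\}\quad\text{for all } i.$$
It is represented by the insertions and deletions that turn $A_{i-1}$ into $A_i$, where $A_0=\emptyset$. Their total number is its *cost*.

**Lemma 12.** *If the red segments are pairwise disjoint, then a schedule of cost at most $2|B|$ can be computed in $O(N\log N)$ time.*

*Proof.* Apply Lemma 9 to the red segments and the blue endpoints, obtaining an order $\prec$. We process the red segments in this order, and we let $b$ be active for $r$ if $b^-\prec r\prec b^+$. Each blue segment is inserted and deleted at most once. It remains to prove that
$$r\cap b\ne\emptyset\iff b^-\prec r\prec b^+\ \text{ and }\ r^-<b<r^+ .$$

($\Rightarrow$) The points $b^-$, $b^+$, $r^-$, and $r^+$ lie south-east, north-west, south-west, and north-east of the crossing, respectively.

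($\Leftarrow$) Since $r^-<b<r^+$, no point of $b$ is south-west of $r^-$ or north-east of $r^+$. Let $U$ be the set of points north-west of some point of $r$, and let $D$ be the set of points south-east of some point of $r$. Then $b\subseteq U\cup D$. Both sets are closed, and $U\cap D=r$.

If $b$ missed $r$, then by connectedness it would lie entirely in $U$ or entirely in $D$. The first case gives $r\prec b^-$, and the second gives $b^+\prec r$. Both contradict the assumption. ∎

When red segments may cross, we use a spanning path of low crossing number instead.

**Fact 13** ([11, 18]). *Given $k$ points in the plane, in $O(k^{5/4})$ time we can order them so that membership in any open halfplane changes $O(\sqrt k)$ times along the order.*

**Lemma 14.** *If the red segments lie on $k$ distinct lines, then a schedule of cost $O(|B|\sqrt k)$ can be computed in $O(N\log N+k^{5/4}+|B|\sqrt k\log^2N)$ time.*

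*Proof.* Let $b$ be active for $r$ if it meets the line of $r$. If it meets this line to the left of $r$, then $b<r^-$. If it meets it to the right of $r$, then $r^+<b$. If it meets $r$, then $r^-<b<r^+$. Hence every ordering of $R$ gives a schedule.

Represent a line $t=\alpha s+\gamma$ by the point $(\alpha,\gamma)$ and apply Fact 13, keeping collinear red segments together. The lines passing above a given point form an open halfplane. A blue segment is active exactly when the line passes above precisely one of its endpoints, so its status changes $O(\sqrt k)$ times.

To list the changes, build a balanced tree over the ordered points and store the convex hull of each subtree. For each of the $2|B|$ halfplanes, descend only into nodes that have points both inside and outside it. Every such node contains a change. We therefore visit $O(\sqrt k\log N)$ nodes per halfplane, in $O(\log N)$ time each. ∎

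## 4 Localization without Preprocessing

### 4.1 Analysing the View

The edges of $V$ whose lines avoid $o$ appear along its boundary in angular order. Between two consecutive such edges, the corner is the nearer to $o$ of the end of the first and the start of the second. We thus obtain the marks $\nu_1,\dots,\nu_M$ of $V$ in $O(m)$ time; we read their indices modulo $M$. If $M>n$, there is no placement, so we assume that $M\le n$.

The group $G$ acts freely on marks. For marks $\mu$ and $\mu'$, let $[\mu,\mu']$ denote the orbit of the pair $(\mu,\mu')$ under $G$. To represent it by $O(1)$ reals, we move the point of $\mu$ to the origin. If rotations are allowed, we also turn the line of $\mu$ to a fixed direction. The *code* of $V$ is the cyclic string $C$ with $C[i]=[\nu_i,\nu_{i+1}]$.

**Lemma 15.** *After $O(M\log M)$ preprocessing time, the following queries take $O(1)$ time. A sequence of marks $\mu_0,\dots,\mu_{\ell-1}$ with $\ell\le M$ is known to be the image of $\nu_i,\dots,\nu_{i+\ell-1}$ under some element of $G$. Given $\mu_0$, $\ell$, $i$, $j$, and $g$, decide whether it is the image of $\nu_j,\dots,\nu_{j+\ell-1}$ under $g$.*

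*Proof.* The answer is positive if and only if $\mu_0=g\nu_j$ and $C[i\,..\,i+\ell-1)=C[j\,..\,j+\ell-1)$. Necessity is clear. For sufficiency, suppose that $\mu_a=g\nu_{j+a}$ with $a<\ell-1$. Some $h\in G$ maps $(\nu_{j+a},\nu_{j+a+1})$ to $(\mu_a,\mu_{a+1})$. As the action is free, $h=g$, and the claim follows by induction.

We replace the letters of $C$ by their ranks and build a structure for constant-time longest common extension queries on $CC$ [16]. ∎

**Lemma 16.** *In $O(n\log n)$ time, we can compute a set of at most $2n$* candidates *$g\in G$, each with $g(o)$ interior to $P$, that contains all placements.*

*Proof.* Fix a corner $c$. By Lemma 6, a placement maps $c$ to a vertex of $P$, which leaves at most $n$ translations.

For rigid motions, note that some edge of $V$ at $c$ is not parallel to $oc$. Rays from $o$ that pass slightly on the side of this edge meet it near $c$. Since the segment $oc$ meets the boundary only in $c$, the hit points of these rays tend to $c$. They lie on a single edge, which is therefore incident to $c$. A placement $g$ maps them into a single edge of $P$, which must be incident to $g(c)$. Hence $g$ is determined by a vertex of $P$ and one of its two edges.

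Finally, we use point location to discard every $g$ for which $g(o)$ is not interior to $P$. ∎

### 4.2 From Candidates to Segments

We recursively split the triangulation of $P$ along diagonals, so that each part receives at most three quarters of the triangles [8]. This yields a binary tree of depth $O(\log n)$ whose leaves are triangles. A node $u$ represents a polygon $P_u$ with $n_u$ vertices. If $u$ is internal, then $P_u$ is split by a diagonal $d_u$. We have $\sum_u n_u=O(n\log n)$.

Fix a candidate $g$ and let $q=g(o)$. The point $q$ lies in at most two triangles, and hence in $P_u$ for $O(\log n)$ nodes $u$. A direction is *critical* if it points from $q$ to a vertex of one of these triangles, or if it bounds $\mathsf{cone}(q,d_u)$ for one of these nodes. The critical directions cut the circle into $O(\log n)$ open intervals, which we call the *beams* of $g$. A beam is *correct* if $g$ is correct throughout it.

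Let $\sigma(\theta)$ be the open segment from $q$ to $\mathsf{hit}_P(q,\theta)$.

**Lemma 17.** *In $O(\log^2n)$ time, we can compute the beams of $g$ and assign each beam $I$ to a node $u$ such that, for all $\theta\in I$:*

- *$\sigma(\theta)\subseteq P_u$;*
- *if $u$ is internal, then $\sigma(\theta)$ crosses $d_u$ transversally.*

*Proof.* The critical directions are obtained from Fact 4 and sorted.

Let $\theta\in I$. The segment $\sigma(\theta)$ contains no vertex. It is not contained in a diagonal, since $\theta$ is not critical. It therefore crosses every diagonal that it meets transversally. The triangle in which it starts is the same for all $\theta\in I$.

We descend from the root towards this triangle. At a node $u$, either all directions of $I$ belong to $\mathsf{cone}(q,d_u)$ or none does. In the first case, we stop. In the second case, no $\sigma(\theta)$ meets $d_u$, so they all lie in the next node of the descent. ∎

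A beam assigned to a leaf sees no vertex. We collect the remaining beams of all candidates into *groups*, according to their node $u$ and the child of $u$ that they enter through $d_u$.

Fix a group of $K$ beams, and let $Q$ be the polygon of that child. Choose coordinates by an orientation-preserving similarity so that $d_u=[0,1]\times\{0\}$ and $Q$ lies locally above $d_u$. A point $z=(s,t)\in\mathbb R\times(0,1)$ represents the ray from $(t,0)$ with direction $(s,1)$. Let $H(z)$ be the next point of the boundary of $Q$ on this ray. Increasing $s$ turns the ray clockwise.

**Lemma 18.** *In $O((K+n_u)\log n)$ time, we can construct a red–blue system with one red segment per beam and $O(n_u)$ blue segments, each labelled by a mark, with the following properties. If $r$ is the red segment of a beam $I$ with apex $q$, then:*

1. *the line of $r$ depends only on $q$;*
2. *every $z=(s,t)\in r$ satisfies $(s,1)\in I$ and $H(z)=\mathsf{hit}_P(q,(s,1))$;*
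3. *the labels of the blue segments meeting $r$, from left to right, are the marks of $q$ in $I$.*

*Proof.* We first work with open segments and points.

*Red segments.* The lines through a point $p$ correspond to the solutions of $t=p_x-sp_y$. The apex $q$ of a beam has $q_y<0$, so the rays of the beam form a bounded open segment of positive slope.

After crossing $d_u$, such a ray stays in $Q$ until it hits the boundary of $P$. It cannot meet another diagonal bounding $Q$ earlier, because it would cross that diagonal and leave $P_u$. This gives the first two properties.

*Blue segments.* For each vertex $v$ of $Q$ with $v_y>0$, let $\beta_v=H^{-1}(v)$. By Fact 4 applied to $Q$, this set is empty or an open segment of negative slope, and it can be computed in $O(\log n)$ time. The sets $\beta_v$ are pairwise disjoint. Outside their union, $H(z)$ is not a vertex, so the edge containing $H(z)$ is locally constant by Lemma 5.

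We cut each $\beta_v$ at the endpoints of other segments $\beta_w$ that lie on it. The resulting open segments and the cut points themselves are the *pieces* of $\beta_v$. An endpoint lies on at most one $\beta_v$, so there are $O(n_u)$ pieces in total. We find them by evaluating $H$ at each endpoint that lies in the strip.

*Labels.* Fix $z\in\beta_v$. A small disc around $z$ meets only those $\beta_w$ whose closures contain $z$. These have negative slopes, so they avoid the open north-east quarter of the disc. All rays in this quarter therefore hit the same edge $e(z)$.

If $z$ is not a cut point, then a small disc around $z$ meets no $\beta_w$ with $w\neq v$. All rays in the half-disc above $\beta_v$ then hit the same edge. Hence $e(\cdot)$ is constant on every piece. We compute it by shooting the ray $z+(\varepsilon,\varepsilon)$ for an infinitesimal $\varepsilon>0$, and we label the piece with $v$ and the line of this edge.

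A beam sees $v$ exactly when its red segment meets $\beta_v$. This happens at a single point $z$, after which the red segment enters the north-east quarter of $z$. Thus $e(z)$ is the edge hit immediately clockwise of $v$, which proves the third property.

*Closing the segments.* We shorten the $s$-range of each open red segment and each open piece by $2\varepsilon$ at both ends, and take closures. We replace each cut point by the part of its segment $\beta_v$ within $s$-distance $\varepsilon$.

For all small $\varepsilon>0$, the red–blue incidences are unchanged and the blue segments remain disjoint. Moreover, no endpoint lies on a line of the other colour. We treat $\varepsilon$ symbolically, so that each comparison is a sign test for a polynomial of constant degree in $\varepsilon$. ∎

### 4.3 Verifying a Group

The next lemma verifies beams in a time that does not depend on the number of crossings.

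**Lemma 19.** *Given a schedule of cost $\tau$ for any subset of the red segments of Lemma 18, we can decide which of the corresponding beams are correct in $O((K+n_u+\tau)\log n)$ time.*

*Proof.* We build a static balanced binary tree whose leaves are the blue segments in the order $<$. For a node $x$, let $S_x$ be the sequence of labels of the active leaves below $x$. The node stores $|S_x|$ and the first mark of $S_x$.

A node may also store a *certificate*, which is an index $i$ such that $S_x$ is the image of $\nu_i,\dots,\nu_{i+|S_x|-1}$ under some element of $G$. Initially, there are no certificates. When a leaf is activated or deactivated, we update its $O(\log n)$ ancestors and erase their certificates.

The procedure $\mathsf{Test}(x,g,j)$ decides whether $S_x=(g\nu_j,\dots,g\nu_{j+|S_x|-1})$:

- If $S_x$ is empty or $x$ is a leaf, it answers directly.
- If $x$ has a certificate, it answers by Lemma 15.
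- Otherwise, it *expands* $x$. With $y$ and $y'$ the left and right children of $x$, it calls $\mathsf{Test}(y,g,j)$ and then $\mathsf{Test}(y',g,j+|S_y|)$, stopping at the first failure. If both calls succeed, it stores $j$ as the certificate of $x$ and succeeds.

We follow the schedule. When we reach the red segment $r$ of a beam $I$ of a candidate $g$, we cover the leaves $b$ with $r^-<b<r^+$ by $O(\log n)$ disjoint subtrees. By Definition 11 and Lemma 18, their sequences concatenate to the marks of $g(o)$ in $I$.

We locate the marks of $V$ in $g^{-1}I$ by binary search, and we reject the beam if the two numbers of marks differ. Otherwise, we call $\mathsf{Test}$ on the subtrees from left to right with the appropriate offsets, stopping at the first failure. This decides the first condition of Lemma 8. If it holds, one ray-shooting query decides the second.

Apart from expansions, a beam takes $O(\log n)$ time, and each expansion adds $O(1)$ time. The unsuccessful expansions for a beam lie on one path of the tree. Each successful expansion creates a certificate. The number of certificates ever created is at most the number of nodes plus the number of erasures, which is $O(n_u+\tau\log n)$. ∎

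### 4.4 Duels

The following lemma is the only step of Theorem 1 that needs the compass.

**Lemma 20.** *Suppose that $G$ consists of translations. In $O(K\log n)$ time, we can discard some incorrect beams of a group so that the remaining red segments are pairwise disjoint.*

*Proof.* Suppose that two red segments share a point $z=(s,t)$, and let $\theta=(s,1)$. The beams of one candidate are disjoint, so the two segments belong to different translations. Their apices $q$ and $q'$ therefore differ.

By Lemma 18, both apices hit the point $H(z)$ in direction $\theta$. At most one of the vectors $H(z)-q$ and $H(z)-q'$ equals $\mathsf{hit}_V(o,\theta)-o$. Hence, in $O(\log n)$ time, we can identify one of the two beams as incorrect. We call this a *duel*.

We run the sweep of Shamos and Hoey [20] over the red segments, handling insertions before deletions at equal abscissae. Whenever two segments become neighbours on the sweep line, we test whether they intersect. If they do, we hold a duel, delete the loser, and test the new pair of neighbours in the same way.

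After each event, all neighbouring segments are disjoint. The segments on the sweep line thus remain strictly ordered up to and including the next event, so the survivors are pairwise disjoint. There are $O(K)$ insertions, deletions, tests, and duels. ∎

### 4.5 Wrap-Up

*Proof of Theorem 1.* We analyse $V$ and compute the candidates and their beams using Lemmas 15–17. There are $O(n\log n)$ beams and critical directions in total.

We check each critical direction by ray shooting. We check each beam assigned to a leaf by Lemma 8, whose first condition then says that $V$ has no corner in the corresponding interval. Each of these checks takes $O(\log n)$ time.

For every group, we construct the system of Lemma 18 and make its red segments disjoint by Lemma 20. Lemma 12 provides a schedule of cost $O(n_u)$, and Lemma 19 verifies the surviving beams. The group takes $O((K+n_u)\log n)$ time. Over all groups, this sums to $O(n\log^2n)$.

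We report the candidates that are correct at all of their critical directions and on all of their beams. ∎

*Proof of Theorem 2.* We proceed as above, but we omit the duels and use Lemma 14 in place of Lemma 12.

Let $k_u$ be the number of candidates with $g(o)\in P_u$. By Lemma 18, the red segments of a group at $u$ lie on at most $k_u$ lines. The additional time spent at $u$ is therefore $O(k_u^{5/4}+n_u\sqrt{k_u}\log^2n)$.

Over the nodes of depth $j$, we have $\sum k_u=O(n)$, $\sum n_u=O(n)$, and $\max n_u=O((3/4)^jn)$. By the Cauchy–Schwarz inequality,
$$\sum n_u\sqrt{k_u}\le\Bigl(\sum n_u^2\Bigr)^{1/2}\Bigl(\sum k_u\Bigr)^{1/2}=O\bigl((3/4)^{j/2}\,n^{3/2}\bigr).$$
Summing over $j$, the additional time is $O(n^{5/4}\log n+n^{3/2}\log^2n)$. ∎

## 5 An Index for Repeated Queries

In this section, $G$ consists of translations. We use the standard fact that the vertices seen by a point appear around it in the same cyclic order as along the boundary. We also need two data structures.

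**Fact 21** ([19]). *A family of strings can be maintained deterministically under the creation of one-letter strings, non-destructive splits, and non-destructive concatenations. Each string receives an integer signature, and two strings have the same signature exactly when they are equal. If the lengths and the number of operations are polynomial in $n$, then each operation takes $O(\log^3n)$ time.*

**Fact 22** ([10]). *A set of $k$ lines can be preprocessed in $O(k\log k)$ time and $O(k)$ space so that the $a$ lines below a query point can be reported in $O(\log k+a)$ time.*

For a triangle $\Delta$ of the triangulation, let $\Delta^\circ$ be the set of its points that are interior to $P$. Every point of $\Delta^\circ$ sees the three vertices of $\Delta$. Any other vertex $v$ lies behind one side $d$ of $\Delta$, and the points of $\Delta^\circ$ that see $v$ are exactly those in $\mathsf{cone}(v,d)$.

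The lines bounding these cones, together with the sides of $\Delta$, cut $\Delta^\circ$ into relatively open convex *faces* of dimension 0, 1, or 2. We keep the faces on a diagonal for only one of its two triangles. The faces then partition the interior of $P$, and their total complexity is $O(n^3)$. All points of a face see the same vertices. We choose coordinates in which none of the lines is vertical.

**Lemma 23.** *All points of a face $F$ have the same marks. List them starting from the lexicographically smallest vertex $a_F$ seen from $F$, and let $C_F$ be their code, defined as in Section 4.1. All the vertices $a_F$ and the signatures of all the strings $C_F$ can be computed in $O(n^3\log^3n)$ time.*

*Proof.* Let a point move continuously while $v$ and $v'$ remain consecutive among the vertices that it sees. The ray bisecting the angle from $v$ to $v'$ never hits a vertex. By Lemma 5, it always hits the same edge, so the mark at $v$ does not change. This proves the first claim.

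For each triangle and each of its $O(n)$ lines, we traverse the faces along the line and along two infinitesimally close parallels, one on each side. Every face is visited by some traversal.

A traversal visits $O(n)$ faces. Since cones are convex, each vertex appears and disappears at most once during it. We sort these events and keep the vertices currently seen in search trees, in boundary order and in lexicographic order.

By the first paragraph, a mark needs recomputing only if its vertex is new or has a new successor. One ray-shooting query from a point of the current face suffices for this. Each traversal thus changes $O(n)$ letters of the code, including its initialization.

We name the letters using a search tree and maintain the code by Fact 21. At each face, one split and one concatenation rotate the code to start at $a_F$. There are $O(n^3)$ operations in total. ∎

It remains to search among faces with the same code. The next lemma restricts their shapes.

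**Lemma 24.** *Let $F$ be a face in $\Delta$, and let $\ell$ be one of the lines of $\Delta$. Suppose that $F\subseteq \ell$, or that $F$ is two-dimensional and has a side on $\ell$. Then $\ell$ passes through a vertex seen from $F$.*

*Proof.* This is clear if $\ell$ supports a side of $\Delta$. Otherwise, $\ell$ bounds the cone of a vertex $v$, and the closure of $F$ contains a point $z\in\ell\cap\Delta^\circ$. The closed segment $zv$ lies in $P$.

Walk from $z$ towards $v$. The first boundary point $w$ that we meet is a vertex, since otherwise the segment would cross an edge and leave $P$. Thus $z$ sees $w$. The set of points that see $w$ is relatively open in $\Delta^\circ$, so it meets $F$ and hence contains $F$. ∎

*Proof of Theorem 3.* We sort the faces into *classes* by the signature of $C_F$, and we store each face shifted to $F-a_F$. By the argument of Lemma 15, all faces of a class have the same shifted marks. We call the points of these marks the *pivots* of the class.

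Given $V$, we list its $M$ marks starting from its lexicographically smallest corner $c$. If $M>n$, or if its code $C$ contains an unknown letter, there is no placement. Otherwise, we compute the signature of $C$ in $O(m\log^3n)$ time, look up its class, and undo the changes to the string structure. If there is no such class, there is again no placement.

A point $q\in F$ is the location of a placement exactly when its marks are those of $V$ translated by $q$. This means that $C_F=C$ and $a_F=c+q$. Hence the placements correspond bijectively to the shifted faces of the class of $C$ that contain the point $-c$. Such a face yields the location $q=a_F-c$.

To find these faces, we partition each two-dimensional face into trapezoids, using vertical lines through its vertices. A point lies in a trapezoid if and only if:

1. its abscissa lies in a given interval;
2. it lies strictly below the top line;
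3. it lies strictly above the bottom line.

A face of lower dimension is described by an interval of abscissae and one of the lines containing it. We treat that line as the top line, require equality in the second condition, and omit the third.

By Lemma 24, every top line passes through a pivot. We assign each object to one such pivot and build one structure per pivot. For lines through a common point, the second condition restricts the slope to an interval that depends only on the query point.

We can therefore use three levels: a segment tree for the first condition, a balanced tree on slopes for the second, and Fact 22 for the third. For $k$ objects, this structure takes $O(k\log^3k)$ time and $O(k\log^2k)$ space to build. It answers a query in $O(\log^3k)$ time plus the size of the output.

There are $O(n^3)$ objects over all classes. A query examines the $M\le m$ pivots of one class and reports every placement once, in $O(m\log^3n+A)$ time overall. ∎

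## 6 Conclusions and Open Problems

We have shown that a robot with a compass can list all of its possible locations in a simple polygon in near-linear time. We do not know whether linear time is attainable.

Without a compass, two correct candidates may look along the same line, so duels are unavailable. The exponent $3/2$ in Theorem 2 comes only from Lemma 14, and a better treatment of crossing beams would lower it.

Our index tabulates all faces of the visibility decomposition. It is open whether subcubic space suffices for a query time near-linear in $m+A$. Finally, our decomposition relies on diagonals separating the map, and extending Theorem 1 to polygons with holes would require further ideas.
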